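\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\As}{As}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

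\begin{document}

\title[A short proof of the finite-sum realization]
{A Short Proof of the Finite-Sum Realization of Archimedean Asai and
Exterior-Square $L$-Factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jo and Yadav showed that the archimedean Asai and exterior-square
$L$-factors of an irreducible generic representation are finite sums of
Flicker and Jacquet--Shalika integrals. We give a simpler proof that
treats both cases at once. It rests on the observation that genericity
forces every pole of the $L$-factor to appear, with its full order, in
the inverse gamma factor of some subparameter.
\end{abstract}
\maketitle

\section{Introduction}\label{s1}

An integral representation gives access to a completed automorphic
$L$-function once each local $L$-factor has been recovered from the local
zeta integrals. For $L$-functions of pairs, the archimedean part of this
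problem is solved in \cite[Theorems~2.6 and~2.7]{Jac}. For the integrals
of Flicker \cite{Fli} and of Jacquet--Shalika \cite{JS}, the archimedean
functional equations are due to Beuzart-Plessis \cite{BP} and to
Jiang--Liu--Sun--Tian \cite{JLST}, respectively. Beuzart-Plessis also
predicted that the Asai $L$-factor is a finite sum of Flicker integrals.
Jo and Yadav \cite{JY} confirmed this and proved the exterior-square
counterpart. Our purpose is to give a simpler proof of their two
theorems, which we now state.

Put $G_n=\GL_n$, embedded in $G_{n+1}$ by $g\mapsto\diag(g,1)$. Let $N_n$
be the group of upper unitriangular matrices, $e_n$ the row vector
$(0,\dots,0,1)$, and $\cS$ the Schwartz space. Let $\psi$ be a nontrivial
unitary character of $\C/\R$. For $W$ in the Whittaker model
$\cW(\pi,\psi)$ of a generic representation $\pi$ of $G_n(\C)$ and for
$\phi\in\cS(\R^n)$, the Flicker integral is
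\[
I(s,W,\phi)=\int_{N_n(\R)\backslash G_n(\R)}
W(g)\phi(e_ng)|\det g|_\R^s\,dg .
\]

\begin{thm}[Jo--Yadav]\label{main1}
For every irreducible generic representation $\pi$ of $G_n(\C)$, there
are finitely many $W_i\in\cW(\pi,\psi)$ and $\phi_i\in\cS(\R^n)$ with
\[
L(s,\pi,\As)=\sum_i I(s,W_i,\phi_i).
\]
\end{thm}

Now let $F$ be $\R$ or $\C$, let $\psi$ be a nontrivial unitary character
of $F$, and let $m\geq2$ be $2n$ or $2n+1$. Let $V_n\subset M_n$ be the
upper triangular $n\times n$ matrices. Let $\sigma_{2n}$ be the
permutation matrix with entries $1$ at $(2i-1,i)$ and $(2i,n+i)$ for
$1\le i\le n$. For $m=2n$, a Whittaker function $W$ on $G_m(F)$, and
$\phi\in\cS(F^n)$, the Jacquet--Shalika integral $J(s,W,\phi)$ is
\[
\int_{N_n(F)\backslash G_n(F)}\int_{V_n(F)\backslash M_n(F)}
W\left(\sigma_{2n}\begin{pmatrix}g&Xg\\0&g\end{pmatrix}\right)
\psi(-\tr X)\,\phi(e_ng)|\det g|_F^s\,dX\,dg .
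\]
For $m=2n+1$, the integral $J(s,W)$ is given by the same formula with
$|\det g|_F^{s-1}$ in place of $\phi(e_ng)|\det g|_F^s$.

\begin{thm}[Jo--Yadav]\label{main2}
For every irreducible generic representation $\pi$ of $G_m(F)$, there are
finitely many $W_i\in\cW(\pi,\psi)$ and, for even $m$,
$\phi_i\in\cS(F^n)$ with
\[
L(s,\pi,\wedge^2)=
\begin{cases}
\sum_i J(s,W_i,\phi_i)&\text{if } m=2n,\\
\sum_i J(s,W_i)&\text{if } m=2n+1.
\end{cases}
\]
\end{thm}

Both $L$-factors are those of the Langlands parameter $\sigma$ of $\pi$.
The $p$-adic versions of the two theorems are in \cite{Mat} and
\cite{KR,Jo}.

Here is the idea of the proof. Let $r$ be $\As$ or $\wedge^2$, and let
$\cA$ be the space of entire functions $a$ such that $s^Na(s)$ is bounded
on every vertical strip of finite width, for every $N\geq0$. For a
subparameter $\xi$ of $\sigma$, put
\[
Q_\xi(s)=\frac{L(s,r(\xi))}{L(1-s,r(\xi)^\vee)} .
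\]
Up to an exponential, this is the inverse gamma factor of $r(\xi)$. We
show that
\begin{equation}\label{expansion}
L(s,r(\sigma))=a_0(s)+\sum_\xi a_\xi(s)Q_\xi(s),
\qquad a_0,\,a_\xi\in\cA .
\end{equation}
Each term on the right is a finite sum of zeta integrals. Indeed,
elements of $\cA$ are Tate integrals, the functional equation for $\xi$
supplies the factor $Q_\xi$, and zeta integrals for $\xi$ are sums of
zeta integrals for $\sigma$.

The obstacle to \eqref{expansion} is that a pole $p$ of the numerator of
$Q_\sigma$ may cancel against the denominator. To avoid this, we discard
the constituents of $\sigma$ that do not contribute to $p$. If the
denominator still had a pole at $p$, the two poles would combine to give
a pole of $L(s,\sigma\otimes\sigma^\vee)$ at $s=1$. The genericity of
$\pi$ rules this out.

This observation (Proposition~\ref{pole}) is the new ingredient. It
replaces the core of \cite{JY}, to our knowledge the only earlier proof:
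the ordering by exponents, the decomposition of $L$-spaces, and the
induction over two overlapping subparameters. The base cases of that
induction, one of which uses Jacquet's theorem for $\GL_3\times\GL_1$,
reduce to Mellin inversion. We also need the functional equation only for
irreducible representations.

The other ingredients are known, and we prove them in the forms we need.
The passage from $\xi$ to $\sigma$ is due to Jo and Yadav
\cite[Propositions~4.6 and~5.4]{JY}, following \cite[Section~14]{Jac}. We
adapt their computation but add one character at a time. This removes the
partial integrals of intermediate rank and the use of
\cite[Proposition~6.1]{Jac}. When $\pi$ is nearly tempered there is no
cancellation in $Q_\sigma$, and the zeta integrals were already known to
attain each pole \cite[Theorem~1(iii)]{BP}, \cite[Theorem~1.1(4)]{JLST}.
Finally, locating a pole in a smaller representation is the theme of the
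method of derivatives \cite{CPS}. Yadav \cite{Yad} carried that method
out for archimedean Asai factors in general position, with
Theorem~\ref{main1} as an input.

Section~\ref{s2} states the results that we quote. Section~\ref{s3}
proves \eqref{expansion}, and Section~\ref{s4} deduces the two theorems.

\section{Preliminaries}\label{s2}

\subsection{Basic notation}
We consider Casselman--Wallach representations of $G_m(E)$ in two cases:
\begin{itemize}
\item the \emph{Asai case}: $E=\C$, $F=\R$, $r=\As$, $m=n\geq1$, and
$\psi$ is trivial on $\R$;
\item the \emph{exterior-square case}: $E=F$, $r=\wedge^2$, and $m=2n$
(the \emph{even case}) or $m=2n+1$ (the \emph{odd case}), with $n\geq1$.
\end{itemize}
Right translation is denoted by $R$, and the set of poles of $f$ by
$\cP(f)$. The normalization of Haar measures plays no role. We use the
Dixmier--Malliavin theorem \cite{DM}: every vector in a smooth Fr\'echet
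representation of a Lie group $H$ is a finite sum of vectors
$\int_H\varphi(h)\,hv\,dh$ with $\varphi\in C_c^\infty(H)$.

\subsection{Generic representations}
A \emph{parameter} is a finite-dimensional continuous semisimple
representation $\sigma$ of the Weil group $W_E$. Let $\pi_\sigma$ be the
irreducible representation attached to it; see \cite{Kna} for this
correspondence and for $L$-factors. We fix a decomposition
$\sigma=\delta_1\oplus\dots\oplus\delta_\ell$ into irreducibles and call
its partial sums \emph{subparameters}. Each $\delta_i$ is a character or,
if $E=\R$, may be induced from a character of $\C^\times$.

The following classical criterion is due to Vogan and Speh
\cite{Vog,SV}; see also \cite[Theorem~10b]{Moe}. For the formulation (3),
see \cite[Conjecture~2.6 and the remark after it]{GP} and
\cite[Sections~2 and~3]{AT}.

\begin{thm}\label{generic}
The following conditions are equivalent.
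\begin{enumerate}
\item $\pi_\sigma$ is generic.
\item The representation parabolically induced from
$\pi_{\delta_1},\dots,\pi_{\delta_\ell}$, taken in any order, is
irreducible, and hence isomorphic to $\pi_\sigma$.
\item $L(s,\sigma\otimes\sigma^\vee)$ is holomorphic at $s=1$.
\end{enumerate}
\end{thm}

For a tuple $\chi=(\chi_1,\dots,\chi_m)$ of characters of $E^\times$, the
principal series $\Ind(\chi)$ consists of the smooth functions $f$ on
$G_m(E)$ such that, for lower triangular $b$,
\[
f(bg)=f(g)\prod_{i=1}^m\chi_i(b_{ii})|b_{ii}|_E^{\,i-(m+1)/2}.
\]
Put $\psi(u)=\psi(\sum_i u_{i,i+1})$ for $u\in N_m(E)$. The Jacquet
integral
\[
W_f(g)=\int_{N_m(E)}f(ug)\overline{\psi(u)}\,du
\]
converges absolutely if $|\chi_i|=|\cdot|_E^{t_i}$ with $t_1<\dots<t_m$.
Along holomorphic sections it extends holomorphically to all $\chi$, and
$f\mapsto W_f(1)$ is always a basis of the space of continuous Whittaker
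functionals on $\Ind(\chi)$ \cite[Theorem~15.4.1]{Wal}. Put
$\cW(\chi)=\{W_f:f\in\Ind(\chi)\}$. By this uniqueness, $\cW(\chi)$ is
the Whittaker model of any irreducible generic quotient of $\Ind(\chi)$.

Suppose that $\pi_\sigma$ is generic and that $\xi$ is a nonzero
subparameter. Since $L$-factors have no zeros, (3) shows that $\pi_\xi$
is generic. Each $\pi_{\delta_i}$ is a character or an essentially
discrete series of $G_2(\R)$, so it is a quotient of a principal series.
List the constituents of $\xi$ first, and apply (2) and induction in
stages. This gives tuples $\chi$ and $\chi'$, the second possibly empty,
such that
\begin{equation}\label{models}
\cW(\pi_\xi,\psi)=\cW(\chi),\qquad \cW(\pi_\sigma,\psi)=\cW(\chi,\chi').
\end{equation}

\subsection{The Asai and exterior-square representations}
For a character $\mu$ of $\C^\times$, put $\mu^c(z)=\mu(\bar z)$. Let
$\delta^\theta$ mean $\delta^c$ in the Asai case and $\delta$ in the
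exterior-square case. In both cases the representation $r(\sigma)$ of
$W_F$ is
\[
r(\sigma)=\bigoplus_{i\leq j}r_{ij},\qquad r_{ii}=r(\delta_i),\qquad
r_{ij}=r_{ji}=\Ind_{W_E}^{W_F}(\delta_i\otimes\delta_j^\theta)
\quad(i\neq j).
\]
Here $\As(\delta_i)$ corresponds to the character $\delta_i|_{\R^\times}$
and extends $\delta_i\delta_i^c$. Thus, in both cases, $r_{ii}$ is a
direct summand of $\Ind_{W_E}^{W_F}(\delta_i\otimes\delta_i^\theta)$.
Since $L$-factors are inductive and have no zeros, for all $i$ and $j$ we
have
\begin{equation}\label{pairs}
\cP\bigl(L(s,r_{ij})\bigr)\subseteq
\cP\bigl(L(s,\delta_i\otimes\delta_j^\theta)\bigr),\qquad
\cP\bigl(L(s,r_{ij}^\vee)\bigr)\subseteq
\cP\bigl(L(s,(\delta_i\otimes\delta_j^\theta)^\vee)\bigr).
\end{equation}

\subsection{Local integrals and their functional equations}
In the Asai case, let $\Theta_W$ be the restriction of a Whittaker
function $W$ to $G_n(\R)$. In the exterior-square case, put
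\[
h_n(g,X)=\sigma_{2n}\begin{pmatrix}g&Xg\\0&g\end{pmatrix}\sigma_{2n}^{-1},
\qquad
\Theta_W(g)=\int W\bigl(h_n(g,X)\bigr)\,dX .
\]
Here $X$ runs over the strictly lower triangular matrices, which
represent $V_n(F)\backslash M_n(F)$ and have trace zero. The matrix
$h_n(g,X)$ is the $n\times n$ array of $2\times2$ blocks
\begin{equation}\label{blocks}
\begin{pmatrix}g_{ij}&(Xg)_{ij}\\0&g_{ij}\end{pmatrix},
\qquad 1\leq i,j\leq n.
\end{equation}
With $g$ running over $N_n(F)\backslash G_n(F)$, define
\begin{align*}
Z(s,W,\phi)&=\int\Theta_W(g)\phi(e_ng)|\det g|_F^s\,dg
&&\text{in the Asai and even cases},\\
Z(s,W)&=\int\Theta_W(g)|\det g|_F^{s-1}\,dg
&&\text{in the odd case}.
\end{align*}
These are the integrals of Section~\ref{s1}, up to replacing $W$ by
$R(\sigma_{2n})W$ in the exterior-square case. As multiple integrals they
converge absolutely for $\re s\gg0$, for all $\chi$ and all
$W\in\cW(\chi)$; see \cite[Proposition~2.6.1 and Lemma~3.3.1]{BP} and
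\cite[Theorem~1.1(1)]{JLST}. Let $\cZ(\chi)$ be their linear span, viewed
as functions on a right half-plane. Define $\cZ(\pi,\psi)$ in the same
way from $\cW(\pi,\psi)$.

For $y\in F^n$, put $\tilde y=(0,y_1,0,y_2,\dots,0,y_n)$. In the odd
case, for $\phi\in\cS(F^n)$, set
\[
u(y)=\begin{pmatrix}I_{2n}&0\\ \tilde y&1\end{pmatrix},\qquad
R(\phi)W=\int_{F^n}\phi(y)R(u(y))W\,dy,
\]
and $Z(s,W,\phi)=Z(s,R(\phi)W)$. By the Dixmier--Malliavin theorem, the
functions $Z(s,W,\phi)$ span $\cZ(\chi)$ in this case too.

\begin{thm}[{\cite[Theorem~1(i),(ii)]{BP},
\cite[Theorem~1.1(2),(3)]{JLST}}]\label{fe}
Let $\pi_\sigma$ be generic. Its zeta integrals extend meromorphically to
$\C$, and there are constants $c_1\neq0$ and $c_2>0$ such that
\[
Z(s,W,\phi)=c_1c_2^s\,Q_\sigma(s)\,Z(1-s,W^*,\widehat\phi)
\]
for all $W\in\cW(\pi_\sigma,\psi)$ and $\phi\in\cS(F^n)$.
\end{thm}

Here $\widehat\phi$ is the Fourier transform with respect to a suitable
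character of $F$, and $W^*(g)=W(w_m\,{}^tg^{-1}\tau)$. The matrix $w_m$
is the antidiagonal permutation matrix, and $\tau$ is the identity in the
Asai case and the permutation $(1,2)\cdots(2n-1,2n)$ otherwise. We use
only that $\phi\mapsto\widehat\phi$ is a bijection of $\cS(F^n)$ and that
$W\mapsto W^*$ is a bijection onto $\cW(\pi_\sigma^\vee,\overline\psi)$.

\section{Gamma Factors of Subparameters}\label{s3}

This section involves only Gamma functions. We first find, for each pole
of the $L$-factor, a function $Q_\xi$ that retains it. We then obtain
\eqref{expansion} by interpolation.

\begin{defn}
A parameter $\rho$ is \emph{polar} if $L(s,\rho)$ has a pole at $s=0$.
\end{defn}

Thus $L(s,\rho)$ has a pole at $p$ if and only if $\rho|\cdot|_E^p$ is
polar. By the formulas for $L$-factors, the polar characters of
$\R^\times$ are the $x^{-a}$, and those of $\C^\times$ are the
$z^{-a}\bar z^{-b}$, with integers $a,b\geq0$. In particular, products of
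polar characters are polar, and $\mu^c$ is polar if $\mu$ is.

\begin{lemma}\label{transitive}
Let $\alpha,\beta,\kappa$ be irreducible parameters with
$\dim\beta\leq\dim\kappa$. If $\alpha\otimes\beta$ and
$\beta^\vee\otimes\kappa$ are polar, then so is $\alpha\otimes\kappa$.
\end{lemma}

\begin{proof}
If $\alpha$ and $\kappa$ are characters, then so is $\beta$, and
$\alpha\kappa=(\alpha\beta)(\beta^{-1}\kappa)$ is polar. Otherwise $E=\R$
and one of $\alpha,\kappa$ is induced from $\C^\times$, so
$\alpha\otimes\kappa\simeq\alpha\otimes\kappa\otimes\sgn$. The identity
\[
L(s,\rho|_{\C^\times})=L(s,\rho)L(s,\rho\otimes\sgn)
\]
shows that the restrictions of $\alpha\otimes\beta$ and
$\beta^\vee\otimes\kappa$ to $\C^\times$ each contain a polar character.
It also shows that it suffices to find one in the restriction of
$\alpha\otimes\kappa$.

Fix a character $\mu$ in $\beta|_{\C^\times}$; any other is $\mu^c$. The
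restrictions of $\alpha$ and $\kappa$ are stable under $c$. Applying $c$
where necessary, we may therefore write the two polar characters as
$\lambda\mu$ and $\mu^{-1}\nu$, with $\lambda$ in $\alpha|_{\C^\times}$
and $\nu$ in $\kappa|_{\C^\times}$. Their product $\lambda\nu$ is polar.
\end{proof}

\begin{prop}[Survival of poles]\label{pole}
Let $\pi_\sigma$ be generic, and let $p$ be a pole of $L(s,r(\sigma))$.
For some subparameter $\xi$, the function $Q_\xi$ has a pole of the same
order at $p$.
\end{prop}

\begin{proof}
Let $S$ be the set of $i$ such that $L(s,r_{ij})$ has a pole at $p$ for
some $j$, and put $\xi=\bigoplus_{i\in S}\delta_i$. Every $r_{ij}$ that
contributes to the pole has $i,j\in S$. Hence $L(s,r(\xi))$ and
$L(s,r(\sigma))$ have the same order at $p$.

It remains to show that $L(1-s,r(\xi)^\vee)$ is holomorphic at $p$. If it
is not, then $L(1-s,r_{ki}^\vee)$ has a pole at $p$ for some $i,k\in S$.
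By symmetry we may assume that $\dim\delta_i\leq\dim\delta_k$. Since
$i\in S$, some $L(s,r_{ji})$ has a pole at $p$. Put
\[
\alpha=\delta_j,\qquad \beta=\delta_i^\theta|\cdot|_E^{p},\qquad
\kappa=\delta_k^\vee|\cdot|_E .
\]
By \eqref{pairs}, both $\alpha\otimes\beta$ and $\beta^\vee\otimes\kappa$
are polar. By Lemma~\ref{transitive}, so is $\alpha\otimes\kappa$. Thus
$L(s,\delta_j\otimes\delta_k^\vee)$ has a pole at $s=1$, contrary to
Theorem~\ref{generic}(3).
\end{proof}

\begin{remark}
Proper subparameters are needed. In the Asai case, the generic parameter
$\sigma=\mathbf 1\oplus|\cdot|_\C^{1/2}$ has, in the usual notation,
\[
Q_\sigma(s)=\frac{\Gamma_\R(s)\,\Gamma_\R(s+1)\,\Gamma_\C(s+\frac12)}
{\Gamma_\R(1-s)\,\Gamma_\R(-s)\,\Gamma_\C(\frac12-s)} .
\]
The pole at $0$ cancels here, but it survives in
$Q_{\mathbf 1}(s)=\Gamma_\R(s)/\Gamma_\R(1-s)$.
\end{remark}

The next lemma is a form of Borel's lemma; compare
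\cite[Proposition~12.1]{Jac}.

\begin{lemma}\label{interpolation}
Let $p_1,p_2,\dots$ be distinct points with $\re p_k\to-\infty$, let
$f_k$ be holomorphic near $p_k$, and let $d\geq1$. Some $a\in\cA$
satisfies $a\equiv f_k \bmod (s-p_k)^d$ for all $k$.
\end{lemma}

\begin{proof}
We choose $b_1,b_2,\ldots\in\cA$ successively, of the form
\[
b_k(s)=P_T(s)\,e^{-T(s-p_k)}\,e^{s^2}\prod_{j<k}(s-p_j)^d .
\]
Here $T>0$, and $P_T$ is the polynomial of degree less than $d$ for which
$b_1+\dots+b_k\equiv f_k \bmod (s-p_k)^d$. It is the Taylor polynomial at
$p_k$ of $e^{T(s-p_k)}$ times a function independent of $T$, so its
coefficients are polynomials in $T$. On the strip
$\re p_k+1\leq\re s\leq k$ we have $|e^{-T(s-p_k)}|\leq e^{-T}$. We can
therefore take $T$ so large that $(1+|s|)^k|b_k(s)|\leq2^{-k}$ there.
Any given vertical strip lies in all but finitely many of these strips,
so $a=\sum_kb_k$ belongs to $\cA$. The congruence at $p_k$ holds because
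the later terms vanish to order $d$ there.
\end{proof}

\begin{prop}[Expansion in inverse gamma factors]\label{expand}
If $\pi_\sigma$ is generic and $r(\sigma)\neq0$, then \eqref{expansion}
holds, with $\xi$ running over the finitely many subparameters such that
$r(\xi)\neq0$.
\end{prop}

\begin{proof}
Write $L(s)=L(s,r(\sigma))$ and $d=\dim r(\sigma)$. The poles of $L$ form
a sequence $p_k$ with $\re p_k\to-\infty$. The poles of each $Q_\xi$ lie
among the $p_k$ and have order at most $d$. By Proposition~\ref{pole}, we
can choose $\xi_k$, with $r(\xi_k)\neq0$, so that $L/Q_{\xi_k}$ is
holomorphic at $p_k$. For each $\xi$, Lemma~\ref{interpolation} gives
$a_\xi\in\cA$ such that, modulo $(s-p_k)^d$,
\[
a_\xi\equiv L/Q_\xi\quad\text{if }\xi_k=\xi,\qquad
a_\xi\equiv0\quad\text{if }\xi_k\neq\xi .
\]
Then $a_0=L-\sum_\xi a_\xi Q_\xi$ is entire. By Stirling's formula, as
$|\im s|\to\infty$ in a vertical strip, $L$ decays exponentially and each
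$Q_\xi$ grows at most polynomially. Hence $a_0\in\cA$.
\end{proof}

\section{Proof of Theorems 1.1 and 1.2}\label{s4}

We now show that each term of \eqref{expansion} lies in
$\cZ(\pi_\sigma,\psi)$. Let $\chi$ be any $m$-tuple of characters of
$E^\times$, and let $\mu$ be one more character. The first lemma is the
one-character case of \cite[Proposition~14.1]{Jac}. We include a proof
because our characters are not ordered.

\begin{lemma}\label{extend}
For $W\in\cW(\chi)$ and $\Phi\in\cS(E^m)$, there is
$W^+\in\cW(\chi,\mu)$ with
\[
W^+(g)=W(g)\,\Phi(e_mg)\,|\det g|_E^{1/2},\qquad g\in G_m(E).
\]
\end{lemma}

\begin{proof}
Write $W=W_f$ and $\Phi(v)=\int\Phi_0(b)\overline{\psi(vb)}\,db$, where
$\Phi_0$ is a Schwartz function of a column vector $b$. For
$x=\left(\begin{smallmatrix}A&b\\ *&*\end{smallmatrix}\right)\in
G_{m+1}(E)$ with $A\in G_m(E)$, put $t=\det x/\det A$ and
\[
f^+(x)=f(A)\,|\det A|_E^{-1/2}\,\mu(t)|t|_E^{m/2}\,\Phi_0(A^{-1}b).
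\]
Put $f^+(x)=0$ if $\det A=0$. To see that $f^+$ is smooth, let
$\det A\to0$ with $x$ in a compact set. The last column of the adjugate
of $x$ is
$(\det A)\left(\begin{smallmatrix}-A^{-1}b\\1\end{smallmatrix}\right)$
and stays away from $0$, so $\|A^{-1}b\|\gg|\det A|^{-1}$. Each
derivative of $A^{-1}b$, and of the factors preceding $\Phi_0$, is
bounded by a power of $|\det A|^{-1}$. Hence all derivatives of $f^+$
decay faster than any power of $\det A$. Thus $f^+$ is smooth, and
$f^+\in\Ind(\chi,\mu)$.

We claim that $W^+=W_{f^+}$ works. Twist the $m+1$ characters by powers
$|\cdot|_E^{z_i}$, keeping $f$ fixed on the maximal compact subgroup. The
bounds above are locally uniform in $z$, so $f^+$ is a holomorphic
section. By analytic continuation we may assume that the Jacquet
integrals converge. Writing elements of $N_{m+1}(E)$ as
$\left(\begin{smallmatrix}u&ub\\0&1\end{smallmatrix}\right)$ with
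$u\in N_m(E)$, we get
\[
W_{f^+}(g)=|\det g|_E^{-1/2}\int f(ug)\overline{\psi(u)}\,du
\int\Phi_0(g^{-1}b)\overline{\psi(e_mb)}\,db .
\]
The substitution $b\mapsto gb$ gives the claim.
\end{proof}

\begin{lemma}\label{mirabolic}
In the Asai and even cases with $n\geq2$, let $W\in\cW(\chi)$. Then
\[
Z^0(s,W)=\int_{N_{n-1}(F)\backslash G_{n-1}(F)}
\Theta_W(g)|\det g|_F^{s-1}\,dg
\]
converges absolutely as a multiple integral for $\re s\gg0$ and belongs
to $\cZ(\chi)$.
\end{lemma}

\begin{proof}
Let $k\in\SL_n(F)$ act on $\cW(\chi)$ by $R(k)$ in the Asai case and by
$R(h_n(k,0))$ in the even case, so that $\Theta_{kW}(g)=\Theta_W(gk)$. By
the Dixmier--Malliavin theorem, we may assume that
$W=\int\varphi(k)\,kW_1\,dk$ with $\varphi\in C_c^\infty(\SL_n(F))$. The
submersion $k\mapsto e_nk$ pushes $\varphi(k)\,dk$ forward to
$\phi(v)\,dv$, with $\phi\in C_c^\infty(F^n\smallsetminus\{0\})$. Recall
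the integration formula
\[
\int_{N_n(F)\backslash G_n(F)}\Theta(g)\,dg
=\int_{F^n\smallsetminus\{0\}}\int_{N_{n-1}(F)\backslash G_{n-1}(F)}
\Theta(gk_v)|\det g|_F^{-1}\,dg\,dv ,
\]
in which $k_v\in\SL_n(F)$ has last row $v$ and the inner integral does
not depend on the choice of $k_v$. It gives
\[
Z^0(s,W)=\int\varphi(k)Z^0(s,kW_1)\,dk
=\int\phi(v)Z^0(s,k_vW_1)\,dv=Z(s,W_1,\phi).
\]
The push-forward of $|\varphi|$ is bounded by a Schwartz function. So the
same computation with absolute values proves convergence and justifies
the interchange of integrals.
\end{proof}

\begin{prop}[Adding a character]\label{add}
We have $\cA\subseteq\cZ(\chi)\subseteq\cZ(\chi,\mu)$.
\end{prop}

\begin{proof}
We begin with the second inclusion. Let $W\in\cW(\chi)$ and
$\phi\in\cS(F^n)$, and take $W^+$ from Lemma~\ref{extend}, with $\Phi$
chosen as follows.

In the Asai case, let $\Phi$ extend $\phi$ to $\C^n$. Since
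$|\det g|_\C^{1/2}=|\det g|_\R$ for real $g$, we have
$Z(s,W,\phi)=Z^0(s,W^+)$, and Lemma~\ref{mirabolic} applies.

In the even case, let $\Phi(\tilde y)=\phi(y)$. By \eqref{blocks}, the
matrix $h_n(g,X)$ has last row $\widetilde{e_ng}$, and its determinant is
$(\det g)^2$. Hence $Z(s,W,\phi)=Z(s,W^+)$.

In the odd case, let $\Phi(\tilde y,1)=\phi(y)$. For $g\in G_n(F)$,
\eqref{blocks} gives
\[
h_{n+1}\left(\begin{pmatrix}g&0\\0&1\end{pmatrix},
\begin{pmatrix}X&0\\yg^{-1}&0\end{pmatrix}\right)=h_n(g,X)\,u(y).
\]
The right side is an element of $G_{2n+1}(F)$ with last row
$(\tilde y,1)$ and determinant $(\det g)^2$. The factor $|\det g|_F$ from
Lemma~\ref{extend} cancels the Jacobian of $y\mapsto yg^{-1}$, so
\[
\Theta_{W^+}(g)=\iint W\bigl(h_n(g,X)u(y)\bigr)\phi(y)\,dy\,dX
=\Theta_{R(\phi)W}(g).
\]
Hence $Z(s,W,\phi)=Z^0(s,W^+)$, and Lemma~\ref{mirabolic} applies again.

It now suffices to prove the first inclusion for $m=1$ in the Asai case
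and for $m=2$ in the exterior-square case. Choose $W$ with $W(1)=1$. Then
\[
Z(s,W,\phi)=\int_{F^\times}\omega(x)\phi(x)|x|_F^s\,d^\times x,
\]
where $\omega$ is the central character. For $a\in\cA$, let
$b(t)=\frac1{2\pi i}\int_{\re s=0}a(s)t^{-s}\,ds$ for $t>0$. Moving the
contour shows that $b$ and its derivatives decay rapidly at $0$ and at
$\infty$. Thus $\phi(x)=\omega(x)^{-1}b(|x|_F)$, extended by $\phi(0)=0$,
is a Schwartz function. By Mellin inversion, $Z(s,W,\phi)$ is a nonzero
constant times $a(s)$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{main1} and~\ref{main2}]
Let $\pi=\pi_\sigma$. We must show that
$L(s,r(\sigma))\in\cZ(\pi,\psi)$. Let $\xi$ be a subparameter with
$r(\xi)\neq0$, so that $\dim\xi\geq2$ in the exterior-square case. By
\eqref{models} and Proposition~\ref{add},
\[
\cA\subseteq\cZ(\pi_\xi,\psi)\subseteq\cZ(\pi,\psi),
\]
and in the same way $\cA\subseteq\cZ(\pi_\xi^\vee,\overline\psi)$.

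Take $a_0$ and $a_\xi$ from Proposition~\ref{expand}, and let $c_1,c_2$
be the constants of Theorem~\ref{fe} for $\pi_\xi$. The space $\cA$ is
stable under $s\mapsto1-s$ and under multiplication by $c_2^{-s}$. So
there are finitely many $W_i\in\cW(\pi_\xi,\psi)$ and
$\phi_i\in\cS(F^n)$ with
\[
(c_1c_2^s)^{-1}a_\xi(s)=\sum_iZ(1-s,W_i^*,\widehat\phi_i).
\]
Theorem~\ref{fe} turns this into
$a_\xi(s)Q_\xi(s)=\sum_iZ(s,W_i,\phi_i)\in\cZ(\pi_\xi,\psi)$. Every term
on the right of \eqref{expansion} therefore lies in $\cZ(\pi,\psi)$, and
so does $L(s,r(\sigma))$.
\end{proof}

\begin{remark}
The proof applies unchanged to any entire multiple of $L(s,r(\sigma))$
that decays rapidly at infinity in vertical strips. For irreducible
generic $\pi$ it thus recovers the whole $L$-space considered in
\cite{JY}. The induction in \cite{JY} also covers reducible standard
modules. These lie outside Theorems~\ref{main1} and~\ref{main2}, and
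Proposition~\ref{pole} does not apply to them.
\end{remark}

\end{document}
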